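# A short proof of unconditional uniqueness for the cubic Gross–Pitaevskii hierarchy at low regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Taliaferro and Xie proved unconditional uniqueness for the cubic Gross–Pitaevskii hierarchy on $\mathbb R^d$ at regularity $s\ge d/6$ for $d=1,2$ and $s>d/2-1$ for $d\ge3$. We give a short proof of the full theorem, in all dimensions at once. We test the de Finetti measure of a solution against an observable transported by a mollified Schrödinger flow. This leaves one error term, which tends to zero by dominated convergence. The proof uses no iterated Duhamel expansion, no combinatorics, no superposition principle, and no uniqueness theorem for the nonlinear Schrödinger equation.

## 1. Introduction

### 1.1 The theorem

Let $\lambda=\pm1$. The cubic Gross–Pitaevskii hierarchy is the system

$$
i\partial_t\gamma^{(k)}=(-\Delta_{\underline x}+\Delta_{\underline x'})\gamma^{(k)}+\lambda B_{k+1}\gamma^{(k+1)},\qquad k\ge1. \tag{1}
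$$

Here $\gamma^{(k)}(t;\underline x;\underline x')$ is the kernel of a nonnegative trace class operator on $L^2_{\rm sym}(\mathbb R^{dk})$, and

$$
B_{k+1}\gamma^{(k+1)}(\underline x;\underline x')=\sum_{j=1}^k\Big[\gamma^{(k+1)}(\underline x,x_j;\underline x',x_j)-\gamma^{(k+1)}(\underline x,x_j';\underline x',x_j')\Big].
$$

A *mild solution in $L^\infty_{[0,T)}\mathfrak H^s$* is a solution of the Duhamel form of (1) such that, for some $M$,

$$
\operatorname{Tr}\big|S^{(k,s)}\gamma^{(k)}(t)\big|\le M^{2k}\qquad(k\ge1,\ 0\le t<T), \tag{2}
$$

where $S^{(k,s)}=\prod_{j=1}^k(1-\Delta_{x_j})^{s/2}(1-\Delta_{x_j'})^{s/2}$.

A sequence $(\gamma^{(k)})$ is *admissible* if $\operatorname{Tr}\gamma^{(k)}=1$ and $\gamma^{(k)}=\operatorname{Tr}_{k+1}\gamma^{(k+1)}$ for all $k$. (The normalization is inessential; see Remark 2.) It is a *limiting hierarchy* if there are bosonic $N$-particle states whose $k$-particle marginals converge weak-$*$ in the trace class to $\gamma^{(k)}$ as $N\to\infty$, for every $k$.

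**Theorem** (Hong–Taliaferro–Xie [HTX]). *Let $s\ge d/6$ if $d=1,2$, and $s>d/2-1$ if $d\ge3$. Consider two mild solutions of (1) in $L^\infty_{[0,T)}\mathfrak H^s$, each of which is at every time admissible or a limiting hierarchy. If they agree at $t=0$, they agree on $[0,T)$.*

In every dimension, the hypothesis on $s$ is equivalent to

$$
s\ge \frac d6\qquad\text{and}\qquad s>\frac d2-1. \tag{3}
$$

### 1.2 Previous proofs

Erdős, Schlein and Yau [ESY] proved uniqueness for $d=3$, $s=1$ using Feynman graphs. Klainerman and Machedon [KM] recast the combinatorics as a board game and proved uniqueness under an additional space-time bound. Chen, Hainzl, Pavlović and Seiringer [CHPS] combined the board game with the quantum de Finetti theorem to give a simpler unconditional proof for $d=3$, $s=1$.

Two routes to low regularity are known.

1. **Expansion.** The proof in [HTX] iterates Duhamel's formula to arbitrary order and regroups the terms by the board game. It organizes each term into binary trees and estimates these by induction. It uses six trilinear estimates, two for each of the cases $d=1$, $d=2$ and $d\ge3$.

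2. **Superposition.** Ammari, Liard and Rouffort [ALR] show that uniqueness of weak solutions of the nonlinear Schrödinger equation (NLS) implies uniqueness for the hierarchy. They pass to a Liouville equation and represent its solutions by measures on a space of paths. This avoids combinatorics and is much more general than the Theorem, but it needs two substantial inputs. One is an infinite-dimensional superposition principle [AL], which builds on [AGS]. The other is an unconditional uniqueness theorem for NLS, such as those of [K, FT]. The recent work [CHS] on the quintic hierarchy also takes this route.

### 1.3 What is new

The contribution of this paper is a proof that needs neither the expansion of the first route nor the two inputs of the second. It quotes only the quantum de Finetti theorem and the Sobolev, Leibniz, dispersive and Strichartz inequalities. All of these are also quoted in [HTX].

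We compare an arbitrary solution with the flow of a mollified NLS, which is an ordinary differential equation in a Hilbert space. Each condition in (3) has one role.

- Since $s\ge d/6$, we have $H^s\subset L^3$. Hence the error made in mollifying $|\phi|^2\phi$ tends to zero in $L^1$.
- Since $s>d/2-1$, an $L^1$ error made at time $t$ affects a smooth observable at time $\tau$ with a factor at most $C(\tau-t)^{-\theta}$. Here $\theta<1$, and $C$ is independent of the mollification.

Together these give formula (14) below, which expresses every solution in terms of its initial data.

Several ingredients have precedents. The passage from a hierarchy to a Liouville equation is due to Spohn [S] for the Vlasov hierarchy, and to [ALR] in the present setting. Proving uniqueness with transported test functions is the classical duality method; for statistical solutions see [S], [FMRT, Ch. V] and [MM]. For a single NLS solution on $\mathbb T^3$, Luo and Zheng [LZ] make the same comparison with a truncated flow, after first proving additional space-time integrability; see also [CHS, §2]. The use of dispersion in spaces of negative order follows [FT, HTX]. To our knowledge, the duality method has not previously been used to prove the Theorem.

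## 2. Notation and standard tools

We write $\langle f,g\rangle=\int\bar fg$ and $\|f\|_{W^{\sigma,a}}=\|(1-\Delta)^{\sigma/2}f\|_{L^a}$. Also $H^\sigma=W^{\sigma,2}$ and $H^\infty=\bigcap_\sigma H^\sigma$. The symbol $D$ denotes the real Fréchet derivative.

**Exponents.** By (3) we can fix $p\in(2,\infty)$ with $\frac d2-1<\frac dp<s$. Put

$$
\theta=\frac d2-\frac dp\in(0,1),\qquad \frac1q=\frac12-\frac1p,\qquad r=\frac2\theta .
$$

Sobolev embedding gives

$$
H^s\subset L^3\cap L^q,\qquad W^{s,p}\subset L^\infty,\qquad L^1\subset W^{-s,p'}, \tag{4}
$$

where the last inclusion is dual to the preceding one.

**Quantum de Finetti theorem** (Størmer, Hudson–Moody, Ammari–Nier, Lewin–Nam–Rougerie; see [LNR, §2]). If $(\gamma^{(k)})$ is admissible or a limiting hierarchy, there is a Borel probability measure $\mu$ on the closed unit ball of $L^2(\mathbb R^d)$, invariant under $\phi\mapsto e^{i\alpha}\phi$, such that

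$$
\gamma^{(k)}=\int\big(|\phi\rangle\langle\phi|\big)^{\otimes k}\,d\mu(\phi)\qquad(k\ge1). \tag{5}
$$

**Dispersive and non-endpoint Strichartz estimates** [C, Ch. 2]. We have
$$\|e^{it\Delta}f\|_{L^p}\le C|t|^{-\theta}\|f\|_{L^{p'}}.$$
If $\partial_tu=i\Delta u+F$ on $I=[0,t]$, then, with $C_0\ge1$ independent of $t$,

$$
\|u\|_{L^\infty_IL^2}+\|u\|_{L^r_IL^p}\le C_0\big(\|u(0)\|_{L^2}+\|F\|_{L^{r'}_IL^{p'}}\big).
$$

Both estimates extend to Sobolev norms, because $(1-\Delta)^{\pm s/2}$ commutes with $e^{it\Delta}$.

**Fractional Leibniz rule** [GO, Theorem 1]. If $s>0$, $1<a<\infty$, $1<a_i,b_i\le\infty$ and $\frac1a=\frac1{a_i}+\frac1{b_i}$ for $i=1,2$, then

$$
\|fg\|_{W^{s,a}}\le C\big(\|f\|_{W^{s,a_1}}\|g\|_{L^{b_1}}+\|f\|_{L^{a_2}}\|g\|_{W^{s,b_2}}\big).
$$

**Mollifiers.** Fix an even Schwartz function $\rho\ge0$ with $\int\rho=1$ and $\hat\rho$ supported in the unit ball. Let $J=J_n$ be convolution with $n^d\rho(n\,\cdot)$. It is self-adjoint, commutes with $\Delta$, and is a contraction on every $L^a$ and $W^{\sigma,a}$. As $n\to\infty$, it tends strongly to the identity on $L^2$ and on $L^3$. Let

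$$
E=E_n=\{u\in L^2:\ \operatorname{supp}\hat u\subset\{|\xi|\le n\}\},
$$

with the $L^2$ norm. For fixed $n$, all $H^\sigma$ norms are equivalent on $E$, and $J$ maps every $H^\sigma$ boundedly into $E$.

## 3. The Liouville equation

Take a solution as in the Theorem, and let $\mu_t$ represent it at time $t$ as in (5). Then (2) reads $\int\|\phi\|_{H^s}^{2k}\,d\mu_t\le M^{2k}$. Letting $k\to\infty$ in Chebyshev's inequality shows that $\mu_t$ is carried by

$$
K=\{\phi:\|\phi\|_{H^s}\le M\}.
$$

Put

$$
\mathcal N(\phi)=|\phi|^2\phi,\qquad X(\phi)=i\Delta\phi-i\lambda\mathcal N(\phi).
$$

By (4), $\mathcal N(K)$ is bounded in $L^1\subset H^{-d}$. Hence $X(K)$ is bounded in $H^{-d-2}$.

As in [HTX, ALR], the contraction $B_{k+1}$ acts on (5) under the integral sign. Equivalently, one mollifies the kernel in $x_{k+1},x_{k+1}'$, restricts it, and removes the mollifier. The two descriptions agree because $|J_n\phi|^2\phi\to\mathcal N(\phi)$ in $L^1$ for each $\phi\in K$, with a uniform bound. In particular, $B_{k+1}\gamma^{(k+1)}(t)$ is bounded in $H^{-d}(\mathbb R^{2dk})$.

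A *polynomial* will mean a finite linear combination of monomials

$$
P(\phi)=\prod_{j=1}^k\langle f_j,\phi\rangle\prod_{j=1}^l\overline{\langle g_j,\phi\rangle},\qquad f_j,g_j\in H^\infty,\quad k,l\ge0. \tag{6}
$$

If $k\neq l$, then $\int P\,d\mu_t=0$ by phase invariance. If $k=l\ge1$, then

$$
\int P\,d\mu_t=\big\langle f_1\otimes\dots\otimes f_k,\ \gamma^{(k)}(t)\,g_1\otimes\dots\otimes g_k\big\rangle. \tag{7}
$$

Thus $\int P\,d\mu_t$ is always determined by $(\gamma^{(k)}(t))_k$, and it is continuous in $t$ by Duhamel's formula.

The polynomials form an algebra of bounded functions on $K$ that is closed under conjugation and generates the Borel $\sigma$-algebra. By the monotone class theorem, *$\mu_t$ is determined by $(\gamma^{(k)}(t))_k$*. By the same theorem, $t\mapsto\mu_t(A)$ is measurable for every Borel set $A$, so $d\mu_t\,dt$ is a measure on $[0,T)\times K$.

**Lemma 1.** *For every polynomial $P$ and $0\le\tau<T$,*

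$$
\int P\,d\mu_\tau-\int P\,d\mu_0=\int_0^\tau\!\!\int DP(\phi)X(\phi)\,d\mu_t(\phi)\,dt. \tag{8}
$$

*Proof.* Take $P$ as in (6). If $k\ne l$, both sides vanish by phase invariance, since $X(e^{i\alpha}\phi)=e^{i\alpha}X(\phi)$. The case $k=l=0$ is trivial.

Let $k=l\ge1$. A mild solution satisfies (1), integrated in time, as an identity in $H^{-d-2}(\mathbb R^{2dk})$. Inserting (5) gives

$$
\gamma^{(k)}(\tau)-\gamma^{(k)}(0)=\int_0^\tau\!\!\int Y(\phi)\,d\mu_t\,dt .
$$

Here $Y(\phi)$ is the sum of the $2k$ kernels obtained from $\prod_j\phi(x_j)\overline{\phi(x_j')}$ by replacing one $\phi$ with $X(\phi)$. Pairing with $\prod_j\overline{f_j(x_j)}g_j(x_j')$ gives (8). ∎

Next we enlarge the class of test functions.

**Lemma 2.** *Fix $n$. Let $G\in C^1(\mathbb R\times E;\mathbb C)$, with $G$, $\partial_tG$ and $DG$ bounded on bounded sets. Then*

$$
\begin{aligned}
&\int G(\tau,J\phi)\,d\mu_\tau-\int G(0,J\phi)\,d\mu_0\\
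&\qquad=\int_0^\tau\!\!\int\Big[\partial_tG(t,J\phi)+DG(t,J\phi)\,JX(\phi)\Big]d\mu_t\,dt.
\end{aligned} \tag{9}
$$

*Proof.* The sets $JK$ and $JX(K)$ are bounded in $E$. Let $(e_j)$ be an orthonormal basis of $E$, and let $\Pi_m$ be the orthogonal projection onto the span of $e_1,\dots,e_m$.

We have $\langle e_j,J\phi\rangle=\langle Je_j,\phi\rangle$ with $Je_j\in H^\infty$. So (8) and the product rule in $t$ give (9) for every polynomial in $t$ and the $2m$ real coordinates of $\Pi_m\psi$, $\psi\in E$. By the Weierstrass theorem, polynomials are $C^1$-dense on compact subsets of $\mathbb R^{1+2m}$. Hence (9) holds for $G_m(t,\psi)=G(t,\Pi_m\psi)$.

As $m\to\infty$, we have $G_m\to G$ and $\partial_tG_m\to\partial_tG$ pointwise, and

$$
DG_m(t,\psi)h=DG(t,\Pi_m\psi)\Pi_mh\longrightarrow DG(t,\psi)h .
$$

Dominated convergence gives (9) for $G$. ∎

## 4. The mollified flow

Consider the ordinary differential equation

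$$
\dot u=X_n(u):=i\Delta u-i\lambda J\mathcal N(Ju)
$$

in $E$. The field $X_n$ is the sum of a bounded linear map and a bounded cubic map. Moreover $\operatorname{Re}\langle u,X_n(u)\rangle=0$, so the $L^2$ norm is conserved. Therefore $X_n$ has a global smooth flow $\Phi_t=\Phi^n_t$.

By Gronwall's inequality, the map $(t,\psi)\mapsto\Phi_t(\psi)$ and its first derivatives are bounded on bounded subsets of $\mathbb R\times E$. These bounds depend on $n$. The following ones do not.

**Lemma 3.** *There are $\delta,C>0$, depending only on $d,s,p,M$, such that for all $n$, all $\psi\in E\cap K$, all $h\in E\cap L^1$ and $0<t\le\delta$,*

$$
\|\Phi_t(\psi)\|_{H^s}\le C,\qquad \|D\Phi_t(\psi)h\|_{W^{-s,p}}\le C\,t^{-\theta}\|h\|_{L^1}. \tag{10}
$$

*Proof.* Both bounds follow from the product estimate

$$
\|fgw\|_{W^{\pm s,p'}}\le C\|f\|_{H^s}\|g\|_{H^s}\|w\|_{W^{\pm s,p}}. \tag{11}
$$

To prove it, we may assume by density that $f,g,w$ are Schwartz functions. Since $\frac1{p'}=\frac12+\frac1q=\frac2q+\frac1p$, the Leibniz rule gives

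$$
\begin{aligned}
\|fgw\|_{W^{s,p'}}&\lesssim\|fg\|_{W^{s,p'}}\|w\|_{L^\infty}+\|fg\|_{L^{q/2}}\|w\|_{W^{s,p}},\\
\|fg\|_{W^{s,p'}}&\lesssim\|f\|_{H^s}\|g\|_{L^q}+\|f\|_{L^q}\|g\|_{H^s}.
\end{aligned}
$$

Hölder's inequality and (4) now give (11) with the plus sign. The minus sign follows by duality: the transpose of multiplication by $fg$ from $W^{s,p}$ to $W^{s,p'}$ is multiplication by $fg$ from $W^{-s,p}$ to $W^{-s,p'}$.

*First bound.* Let $u(t)=\Phi_t(\psi)$ and

$$
A(t)=\sup_{[0,t]}\|u\|_{H^s}+\|u\|_{L^r([0,t];W^{s,p})}.
$$

This function is continuous, and $A(0)\le M$. Apply the Strichartz estimate, then (11), then Hölder's inequality in time with $\frac1{r'}-\frac1r=1-\theta$. We obtain

$$
A(t)\le C_0M+C_1t^{1-\theta}A(t)^3,
$$

with $C_1$ independent of $n$. If $C_1\delta^{1-\theta}(2C_0M)^2\le\frac14$, then $A$ cannot take the value $2C_0M$ on $[0,\delta]$. Hence $A<2C_0M$ there.

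*Second bound.* Put $v=Ju$ and $w(t)=D\Phi_t(\psi)h$. The linearized equation is

$$
w(t)=e^{it\Delta}h-i\lambda\int_0^te^{i(t-t')\Delta}J\big(2|v|^2Jw+v^2\,\overline{Jw}\big)(t')\,dt'.
$$

The dispersive estimate, the embedding $L^1\subset W^{-s,p'}$, estimate (11) and the first bound give

$$
\|w(t)\|_{W^{-s,p}}\le Ct^{-\theta}\|h\|_{L^1}+CM^2\int_0^t(t-t')^{-\theta}\|w(t')\|_{W^{-s,p}}\,dt'.
$$

Let $b=\sup_{0<t\le\delta}t^\theta\|w(t)\|_{W^{-s,p}}$. This is finite because $w$ is continuous with values in $E$. Since $\theta<1$, we have $\int_0^t(t-t')^{-\theta}(t')^{-\theta}dt'=c_\theta t^{1-2\theta}$. Therefore

$$
b\le C\|h\|_{L^1}+CM^2\delta^{1-\theta}\,b .
$$

After decreasing $\delta$, independently of $n$, we absorb the last term. ∎

## 5. Proof of the Theorem

Fix $0<\tau\le\delta$ with $\tau<T$. Let $P$ be a monomial (6) in which the $f_j,g_j$ are Schwartz functions. Define

$$
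G(t,\psi)=P\big(\Phi_{\tau-t}(\psi)\big),\qquad \psi\in E.
$$

This function satisfies the hypotheses of Lemma 2. Differentiating the identity $G(t+\varepsilon,\Phi_\varepsilon(\psi))=G(t,\psi)$ at $\varepsilon=0$ gives $\partial_tG(t,\psi)=-DG(t,\psi)X_n(\psi)$. Thus (9) becomes

$$
\int P(J\phi)\,d\mu_\tau-\int P\big(\Phi_\tau(J\phi)\big)\,d\mu_0=\int_0^\tau\!\!\int DG(t,J\phi)\,R_n(\phi)\,d\mu_t\,dt, \tag{12}
$$

where

$$
R_n(\phi)=JX(\phi)-X_n(J\phi)=-i\lambda J\big[\mathcal N(\phi)-\mathcal N(J^2\phi)\big]\in E\cap L^1 .
$$

For $\phi\in K$, Hölder's inequality and $H^s\subset L^3$ give

$$
\|R_n(\phi)\|_{L^1}\le CM^2\|\phi-J^2\phi\|_{L^3}.
$$

Since $|\langle f,w\rangle|\le\|f\|_{W^{s,p'}}\|w\|_{W^{-s,p}}$, we also have $|DP(u)w|\le C\|w\|_{W^{-s,p}}$ for $u$ in any fixed bounded subset of $L^2$. Apply the chain rule and Lemma 3, with $\psi=J\phi\in E\cap K$ and $h=R_n(\phi)$. The right side of (12) is then at most

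$$
C\int_0^\tau(\tau-t)^{-\theta}\int\|\phi-J_n^2\phi\|_{L^3}\,d\mu_t(\phi)\,dt \tag{13}
$$

in absolute value, with $C$ independent of $n$.

The quantity $\|\phi-J_n^2\phi\|_{L^3}$ is uniformly bounded on $K$ and tends to zero for each $\phi\in K$. Since $\theta<1$, (13) tends to zero by dominated convergence. No rate of convergence is needed, so the endpoint $s=d/6$ for $d=1,2$ is included. Also $P(J_n\phi)\to P(\phi)$ boundedly on $K$. Hence

$$
\boxed{\ \int P\,d\mu_\tau=\lim_{n\to\infty}\int P\big(\Phi^n_\tau(J_n\phi)\big)\,d\mu_0(\phi).\ } \tag{14}
$$

Now take two solutions with the same initial data, and choose $M$ so that (2) holds for both. They have the same measure $\mu_0$. By (14) and (7), their density matrices at time $\tau$ have the same matrix elements between tensor products of Schwartz functions. The two solutions therefore agree on $[0,\delta]\cap[0,T)$.

The bound (2) holds with the same $M$ at all times. So we can repeat the argument from the times $\delta,2\delta,\dots$ with the same $\delta$, and the solutions agree on $[0,T)$. ∎

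## 6. Remarks

**Remark 1 (uniqueness for NLS is a by-product).** The derivation of (14) used only that $(\mu_t)$ is a family of probability measures on $K$ satisfying (8). If $\phi(t)$ is a mild solution of $i\partial_t\phi=-\Delta\phi+\lambda|\phi|^2\phi$ with values in $K$, then the Dirac masses at $\phi(t)$ satisfy (8) by the chain rule. Taking $P=\langle f,\cdot\rangle$ in (14) recovers unconditional uniqueness for NLS in $L^\infty_tH^s$ throughout the range (3).

**Remark 2 (normalization).** Suppose admissible sequences are not required to have trace one. Their common trace $c(t)$ is at most $M^2$ by (2), and we may assume $M\ge1$. Since (1) is linear, we may divide both solutions by $M^2$. The de Finetti theorem then gives a representing measure of mass $c(t)/M^2\le1$. Placing the missing mass at $\phi=0$ gives a probability measure satisfying (5), and the proof applies unchanged.

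## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[AL] Z. Ammari, Q. Liard, On uniqueness of measure-valued solutions to Liouville's equation of Hamiltonian PDEs, *Discrete Contin. Dyn. Syst.* 38 (2018); arXiv:1602.06716.

[ALR] Z. Ammari, Q. Liard, C. Rouffort, On well-posedness for general hierarchy equations of Gross–Pitaevskii and Hartree type, *Arch. Ration. Mech. Anal.* 238 (2020); arXiv:1802.09041.

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[CHPS] T. Chen, C. Hainzl, N. Pavlović, R. Seiringer, Unconditional uniqueness for the cubic Gross–Pitaevskii hierarchy via quantum de Finetti, *Comm. Pure Appl. Math.* 68 (2015), 1845–1884.

[CHS] X. Chen, J. Holmer, S. Shen, Uniqueness of global weak solutions for the defocusing energy-critical NLS, arXiv:2611.14175.

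[ESY] L. Erdős, B. Schlein, H.-T. Yau, Derivation of the cubic non-linear Schrödinger equation from quantum dynamics of many-body systems, *Invent. Math.* 167 (2007), 515–614.

[FMRT] C. Foias, O. Manley, R. Rosa, R. Temam, *Navier–Stokes Equations and Turbulence*, Cambridge University Press, 2001.

[FT] G. Furioli, E. Terraneo, Besov spaces and unconditional well-posedness for the nonlinear Schrödinger equation in $\dot H^s(\mathbb R^n)$, *Commun. Contemp. Math.* 5 (2003), 349–367.

[GO] L. Grafakos, S. Oh, The Kato–Ponce inequality, *Comm. Partial Differential Equations* 39 (2014); arXiv:1303.5144.

[HTX] Y. Hong, K. Taliaferro, Z. Xie, Unconditional uniqueness of the cubic Gross–Pitaevskii hierarchy with low regularity, *SIAM J. Math. Anal.* 47 (2015); arXiv:1402.5347.

[K] T. Kato, On nonlinear Schrödinger equations, II. $H^s$-solutions and unconditional well-posedness, *J. Anal. Math.* 67 (1995), 281–306.

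[KM] S. Klainerman, M. Machedon, On the uniqueness of solutions to the Gross–Pitaevskii hierarchy, *Comm. Math. Phys.* 279 (2008), 169–185.

[LNR] M. Lewin, P. T. Nam, N. Rougerie, Derivation of Hartree's theory for generic mean-field Bose systems, *Adv. Math.* 254 (2014); arXiv:1303.0981.

[LZ] Y. Luo, J. Zheng, Unconditional uniqueness for the cubic nonlinear Schrödinger equation in $H^{1/2}(\mathbb T^3)$, arXiv:2610.34733.

[MM] S. Mischler, C. Mouhot, Kac's program in kinetic theory, *Invent. Math.* 193 (2013); arXiv:1107.3251.

[S] H. Spohn, On the Vlasov hierarchy, *Math. Methods Appl. Sci.* 3 (1981), 445–455.
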